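# Shear viscosity sum rule in Fermi gases with Efimov physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known viscosity sum rule for zero-range interactions applies to fermions with two components. With a third component, or for identical bosons, the Efimov effect introduces a three-body contact $C_3$ of the same scaling dimension as the pressure. We extend the sum rule to these gases by computing the shear viscosity of an Efimov trimer exactly, including all breakup channels. The spectral function $\eta(\omega)$ acquires a log-periodic $C_3/\omega$ tail with zero mean. Once the tails are subtracted, the sum rule contains a new universal term $c_3C_3/m$. We give $c_3\approx-0.049$, as well as the amplitude and phase of the tail, by explicit formulas. The spin $f$-sum rule is unchanged.

## 1 Introduction

In a gas with zero-range interactions the high-frequency response is governed by small clusters of atoms. For two fermion components the leading cluster is a pair, whose weight is the Tan contact density $C$ [1]. In three dimensions the shear viscosity then obeys

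$$\frac2\pi\int_0^\infty d\omega\left[\eta(\omega)-\frac{C}{15\pi\sqrt{m\omega}}\right]=P-\frac{C}{4\pi ma},\tag{1}$$

with pressure $P$ and scattering length $a$. This relation goes back to Taylor and Randeria [2] and was brought into its present form in Refs. [3–5]. Enss derived it from Ward identities together with the spin $f$-sum rule [6], and Nishida tested it in the virial expansion [7].

For three components or for bosons, triples of atoms show the Efimov effect [8] and carry a contact $C_3$ of their own [9,10]. Goldberger and Khandker remarked that this operator has dimension five and would correct the viscosity tail [5]. To our knowledge neither this correction nor its effect on Eq. (1) has been calculated. The closest results are the log-periodic tails of the momentum distribution and the rf spectrum [9,10], and the work of Bazak and Barnea [11]. The latter treats quadrupole transitions of a trimer into individual hyperangular channels and finds log-periodic oscillations in each. A sum rule needs all channels at once, since even the leading tail in Eq. (1) arises only from their infinite sum.

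Here we carry out this sum and obtain the sum rule (30), which reduces to Eq. (1) for $C_3=0$. The three-body calculation is exact. We pass to the many-body system by the operator product expansion (OPE) [12], and follow Ref. [9] in fixing the three-body coefficient with a trimer.

## 2 Model and symmetries

We consider three fermion components of equal mass $m$ in three dimensions, with $\hbar=1$ and

$$H=\int d\vec x\,\Big[-\sum_\sigma\psi_\sigma^\dagger\frac{\nabla^2}{2m}\psi_\sigma+\sum_{\sigma<\sigma'}g_{\sigma\sigma'}n_\sigma n_{\sigma'}+g_3n_1n_2n_3\Big].\tag{2}$$

Renormalization trades the couplings for scattering lengths $a_{\sigma\sigma'}$ and a three-body parameter $\kappa_*$. At unitarity the trimers have energies $-\kappa^2/m$, with $\kappa=\kappa_*e^{-j\pi/s_0}$, integer $j$ and $s_0=1.00624$. The theory is invariant under $\kappa_*\to e^{\pi/s_0}\kappa_*$.

The contact densities are adiabatic derivatives of the energy density $\varepsilon$ [9],

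$$\frac{\partial\varepsilon}{\partial a_{\sigma\sigma'}^{-1}}=-\frac{C_{\sigma\sigma'}}{4\pi m},\qquad \kappa_*\frac{\partial\varepsilon}{\partial\kappa_*}=-\frac{2C_3}{m}.\tag{3}$$

Each unitary trimer thus contributes $\kappa^2$ to the three-body contact. We write $C=\sum_{\sigma<\sigma'}C_{\sigma\sigma'}$ and abbreviate $\sum_{\sigma<\sigma'}C_{\sigma\sigma'}/a_{\sigma\sigma'}$ by $C/a$. Dimensional analysis gives

$$P=\frac23\varepsilon+\frac{C}{12\pi ma}+\frac{2C_3}{3m}.\tag{4}$$

With more components, every triple adds a term of the same form as the $C_3$ terms below. The viscosity results also hold for identical bosons, where $C$ is half the contact $C_2$ of Ref. [9].

We take a stationary, homogeneous and isotropic state of the lossless model. As usual for contact relations, we assume the validity of the OPE, with the operator basis of Refs. [5,9]. The operators of dimension $\Delta\le5$ that can contribute are:

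- the densities, with $\Delta=3$;
- the pair contacts, with $\Delta=4$;
- the kinetic energy densities and $C_3$, with $\Delta=5$.

Section 4 does not depend on this assumption.

## 3 Spin $f$-sum rule

Let $\sigma_{\rm s}(\omega)$ be the conductivity of the current $\sum_\sigma e_\sigma j_\sigma$ with arbitrary charges $e_\sigma$. The response to the associated vector potential at imaginary frequency is

$$K(i\nu)=\frac2\pi\int_0^\infty d\omega\,\frac{\nu^2}{\omega^2+\nu^2}\,\sigma_{\rm s}(\omega).\tag{5}$$

Since $K$ has the dimension of a density, an operator of dimension $\Delta$ enters its OPE with the power $\nu^{(3-\Delta)/2}$. The pair and three-body contacts therefore contribute at orders $\nu^{-1/2}$ and $\nu^{-1}$. Only the densities survive for $\nu\to\infty$, and their coefficients are those of free particles. Hence

$$\frac2\pi\int_0^\infty d\omega\,\sigma_{\rm s}(\omega)=\sum_\sigma\frac{e_\sigma^2n_\sigma}{m},\tag{6}$$

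as for two components [6].

In the Ward identity approach of Ref. [6], this reflects the vanishing of a boundary term $\Lambda^3n_{p=\Lambda}$ at large momentum cutoff $\Lambda$. For the viscosity the boundary term is $\Lambda^5n_{p=\Lambda}$, and the $C_3/p^5$ tail of the momentum distribution survives in it. Its effect on the frequency integral has to be found from the three-body dynamics.

## 4 Shear viscosity of an Efimov trimer

The viscosity is $\eta(\omega)=\operatorname{Im}\chi_{xyxy}(\omega)/\omega$, where $\chi_{xyxy}$ is the retarded stress correlator. By mass and momentum conservation, the total shear stress equals $\frac m2\,\partial_t^2\sum_ix_iy_i$. In this section we take one unitary trimer at rest per unit volume and set $m=\kappa=1$.

We use the Jacobi vectors $\vec r=\vec r_1-\vec r_2$ and $\vec\rho=(2\vec r_3-\vec r_1-\vec r_2)/\sqrt3$, with $r=R\sin\alpha$, $\rho=R\cos\alpha$ and $\beta=\pi/2-\alpha$. The kinetic energy is minus the six-dimensional Laplacian. The internal part of $\sum_ix_iy_i$ is $Q/2$, where

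$$Q=r_xr_y+\rho_x\rho_y\equiv R^2q .$$

The hyperangular operator $T$ is defined by $\nabla^2(R^{t-2}u)=R^{t-4}(t^2-T)u$. The contact condition allows a $1/r$ term but no constant term as $r\to0$, and it involves only the angles [8,13].

The trimer wave function is $R^{-2}F(R)\Phi$. Here $F=N_FK_s(R)$, $s=is_0$ and $N_F^2=2\sinh(\pi s_0)/\pi s_0$. It is symmetric in space, and $Q$ couples it to the symmetric $l=2$ states $R^{-2}\sqrt k\,J_t(kR)\Phi_t$ of energy $k^2$. The $\Phi_t$ are normalized eigenfunctions of $T$ with eigenvalues $t^2$. All these $t$ are real, and the smallest is $t_1=2.8233$ [11,13]. The golden rule gives, with $\omega=1+k^2$,

$$\eta_T(\omega)=\frac{\pi\omega^3}{32}\sum_t\mu_tI_t(k)^2,\qquad \mu_t=\langle\Phi_t|q|\Phi\rangle^2,\qquad I_t=\int_0^\infty dR\,R^3FJ_t(kR).\tag{7}$$

**Angular weights.** We solve $(T-t^2)u=\text{source}$ for the three sources $\delta(\vec r)$, $\hat\rho_x\hat\rho_y\delta(\vec r)$ and $\partial_x\partial_y\delta(\vec r)$. With $h=4\pi\sin(\pi t/2)\sin\alpha\cos\alpha$, the solutions are

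$$u_0=\frac{\sin t\beta}{h},\qquad u_S=\frac{\hat\rho_x\hat\rho_y\,f(\alpha)}{(1-t^2)h},\qquad u_D=\frac{\hat r_x\hat r_y\,g(\alpha)}{h},\tag{8}$$

$$\begin{aligned}f&=(1-t^2+3\tan^2\alpha)\sin t\beta-3t\tan\alpha\cos t\beta,\\ g&=(1-t^2+3\cot^2\alpha)\sin t\beta+3t\cot\alpha\cos t\beta.\end{aligned}\tag{9}$$

Indeed, $f$ and $g$ vanish at $\alpha=\pi/2$ and solve $-f''+6f/\cos^2\alpha=t^2f$ and $-g''+6g/\sin^2\alpha=t^2g$. We denote by $U_0,U_S,U_D$ the sums of Eq. (8) over the three pairs. When one pair is at contact, the other two have $\alpha=\pi/3$, and their Jacobi vectors lie along $\pm\hat\rho$.

The constant term of $U_0$ at $r\to0$ is $E(t)/4\pi$, where

$$E(t)=\frac{(8/\sqrt3)\sin(\pi t/6)-t\cos(\pi t/2)}{\sin(\pi t/2)}.$$

Efimov's equation reads $E(s)=0$. Thus $\Phi=U_0/\sqrt{\mathcal N}$ at $t=s$, and Green's identity gives $\mathcal N=3E'(s)/2s=2.2088$.

For $l=2$ we need two functionals of the expansion at $r\to0$. Let $S[U]$ be the integral over $\hat\rho$ of $\hat\rho_x\hat\rho_y$ times the constant term of $U$. Let $D[U]$ be the integral over $\hat\rho$ of the coefficient of $r_xr_y$. In terms of

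$$\begin{aligned}X(t)&=t(t^2-4)\cos\tfrac{\pi t}2+\tfrac8{\sqrt3}\Big[(10-t^2)\sin\tfrac{\pi t}6-3\sqrt3\,t\cos\tfrac{\pi t}6\Big],\\ Y(t)&=\tfrac8{\sqrt3}\Big[(2-t^2)\sin\tfrac{\pi t}6+\sqrt3\,t\cos\tfrac{\pi t}6\Big],\end{aligned}\tag{10}$$

one finds

$$S[U_S]=\frac{X}{15(1-t^2)\sin\frac{\pi t}2},\qquad S[U_D]=D[U_S]=\frac{Y}{15\sin\frac{\pi t}2},\qquad D[U_D]=(1-t^2)^2S[U_S].\tag{11}$$

The values of $S$ are read off from Eq. (8), and $D[U_S]=S[U_D]$ is Green's identity.

For $D[U_D]$, the pair at contact contributes through the term $-\cos(\pi t/2)\,t(t^2-1)(t^2-4)\alpha^3/15$ of $g$. For the other two pairs we write $\partial_{r_x}\partial_{r_y}=M-\partial_{\rho_x}\partial_{\rho_y}$. The operator $M=\partial_{r_x}\partial_{r_y}+\partial_{\rho_x}\partial_{\rho_y}$ has the same form in all Jacobi frames, while the second term acts within the plane $r=0$. Applied to the harmonic function $R^{t-2}\hat r_x\hat r_y\,v(\alpha)$ of another pair, and averaged over $\hat\rho$, this gives

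$$\frac1{10}\left[\frac{2v'}{\sin\alpha\cos\alpha}+\frac{6v}{\sin^2\alpha}-\frac23(t^2-1)v\right]=\frac{(1-t^2)f}{15\sin\alpha\cos\alpha}\quad\text{for }v=\frac{g}{\sin\alpha\cos\alpha},\tag{12}$$

evaluated at $\alpha=\pi/3$. Adding the three contributions yields the last relation in Eq. (11).

Now let $\psi=R^{s-2}U_0$ at $t=s$, and let $L=\nabla Q\cdot\nabla$. Away from contact we have

$$\nabla^2(Q\psi)=2L\psi,\qquad\nabla^2(L\psi)=4M\psi,\qquad\nabla^2(M\psi)=0 .$$

Acting with $M$ on the source $\rho^{s-1}\delta(\vec r)$ of $\psi$ shows that $M\psi=R^{s-4}[U_D+(s-1)(s-3)U_S]$ at $t=s-2$. Therefore $S[M\psi]=b/15$, with

$$b=\frac{Y-X}{\sin\frac{\pi t}2}\bigg|_{t=s-2}=\frac8{\sqrt3}\,\frac{(8-s^2)\sin\frac{\pi s}6-2\sqrt3\,s\cos\frac{\pi s}6}{\sin\frac{\pi s}2}=\frac{Y+X}{\sin\frac{\pi t}2}\bigg|_{t=s}=1.9665 .\tag{13}$$

The second and third equalities follow from the addition theorems and $E(s)=0$.

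Let $\mathcal A[U]$ be the strength of the source $\hat\rho_x\hat\rho_y\delta(\vec r)$ in $U$, and define

$$V(t)=U_D-\frac{S[U_D]-b/15}{S[U_S]}\,U_S,\qquad\lambda[U]=3\Big(D[U]-\frac b{15}\mathcal A[U]\Big).\tag{14}$$

Then $S[V]=b/15$, and $V(s-2)=M\psi$ on the unit sphere. Since $S[\Phi_{t'}]=0$, Green's identity gives

$$(t'^2-t^2)\langle\Phi_{t'}|V(t)\rangle=\lambda[\Phi_{t'}].\tag{15}$$

Here the integral is taken outside shrinking tubes around the contact points. The functions $Q\psi$ and $L\psi$ have neither a constant term nor an $r^{-3}$ singularity at contact, so they produce no boundary terms. Projecting their equations onto $\Phi_t$ gives

$$[t^2-(s+2)^2]\langle\Phi_t|Q\psi\rangle=-2\langle\Phi_t|L\psi\rangle,\qquad(t^2-s^2)\langle\Phi_t|L\psi\rangle=-4\langle\Phi_t|M\psi\rangle .$$

Together with Eq. (15) this yields

$$p(t)\langle\Phi_t|Q\psi\rangle=8\lambda[\Phi_t],\qquad p(t)=(t^2-s^2)\,[t^2-(s+2)^2]\,[t^2-(s-2)^2].\tag{16}$$

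By Eq. (15), the function $\lambda[V(t)]$ has a pole $\lambda[\Phi_{t'}]^2/(t'^2-t^2)$ at each eigenvalue. Inserting Eq. (11), we obtain

$$n(t)\equiv\frac{\lambda[V(t)]}{p(t)}=\frac{(1-t^2)\big[X^2-(Y-b\sin\frac{\pi t}2)^2\big]}{5\,p(t)\,X\sin\frac{\pi t}2}.\tag{17}$$

Equation (13) shows that the numerator vanishes at $t=s$ and $t=s-2$. As it is even and real on the real axis, it vanishes at all six zeros of $p$. The only poles of $n$ are therefore the eigenvalues. Moreover $n=O(1/t)$ on large circles that pass between the poles, so Cauchy's theorem gives

$$n(t)=\sum_{t'}\frac{w_{t'}}{t'^2-t^2},\qquad\mu_t=\frac{64\,w_t}{\mathcal N\,p(t)},\qquad w_t\ge0 .\tag{18}$$

All weights in Eq. (7) are thus residues of one elementary function. These include the channels that vanish at contact, which appear as poles at even integers. On the imaginary axis, $n(iu)=1/5u+O(u^{-3})$.

**Frequency integral.** We study the Mellin transform

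$$Z(\xi)=\frac2\pi\int d\omega\,k^{-2\xi}\,\eta_T(\omega),$$

which converges just above $\operatorname{Re}\xi=\frac12$. Its poles determine the tails, and its continuation to $\xi=0$ is the integral with the tails removed.

The operator $h_t=-\partial_R^2-R^{-1}\partial_R+t^2/R^2+1$ multiplies $J_t(kR)$ by $\omega$. With $y=t^2-s^2$, Bessel's equation for $F$ gives in turn

$$h_t(R^2F)=(y-4)F-4RF',\qquad h_t^2(R^2F)=\frac{y}{R^2}h_t(R^2F)+8F,\qquad h_t^3(R^2F)=\frac{p(t)F}{R^4}.\tag{19}$$

Hence $\omega^3I_t=p(t)\int_0^\infty dR\,R^{-3}FJ_t(kR)$. There are no boundary terms because $t>2$. We use this identity for one factor $I_t$ in Eq. (7) and apply the Mellin–Parseval formula. The required transforms are

$$\tilde F(z)=\int_0^\infty dR\,R^{z-1}F=N_F2^{z-2}\,\Gamma\Big(\frac{z+s}2\Big)\Gamma\Big(\frac{z-s}2\Big),$$

$$\int_0^\infty dR\,R^{3-z}J_t(kR)=2^{3-z}k^{z-4}\gamma_t(z),\qquad\gamma_t(z)=\frac{\Gamma\big((t+4-z)/2\big)}{\Gamma\big((t-2+z)/2\big)},$$

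the second understood by analytic continuation. The result is

$$Z(\xi)=\frac{8}{\mathcal N}\,4^{-\xi}\int\frac{dz}{2\pi i}\,\tilde F(z)\tilde F(2\xi-z)\,\Xi(z,\xi),\qquad\Xi(z,\xi)=\sum_tw_t\frac{\gamma_t(z)}{\gamma_t(z-2\xi)}.\tag{20}$$

The contour is vertical, with $\operatorname{Re}z>0$ and $0<\operatorname{Re}(2\xi-z)<t_1-2$.

By Stirling's formula, the ratio in $\Xi$ equals $(t/2)^{-2\xi}[1+O(t^{-2})]$. The error grows at most polynomially in $\operatorname{Im}z$, whereas $\tilde F$ decays exponentially. We can therefore continue to $\operatorname{Re}\xi>-\frac12$ by writing

$$\Xi(z,\xi)=4^\xi\zeta(\xi)+\sum_tw_t\left[\frac{\gamma_t(z)}{\gamma_t(z-2\xi)}-\Big(\frac t2\Big)^{-2\xi}\right],\qquad\zeta(\xi)=\sum_tw_tt^{-2\xi}.\tag{21}$$

For $\frac12<\operatorname{Re}\xi<1$, Eq. (18) gives $\zeta=\frac2\pi\sin(\pi\xi)\int_0^\infty du\,u^{1-2\xi}n(iu)$. Thus $\zeta$ has a pole at $\xi=\frac12$ with residue $1/5\pi$, and

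$$\zeta(\xi)=-\frac{2\sin\pi\xi}{\pi}\int_0^\infty du\,u^{-2\xi}\Big[\frac15-u\,n(iu)\Big],\qquad|\operatorname{Re}\xi|<\tfrac12 .\tag{22}$$

In particular $\zeta(0)=0$, so that $\Xi(z,0)=0$ for all $z$.

At $\xi=\frac12$, $Z$ has the residue $(8/5\pi\mathcal N)\int dR\,F^2$. This corresponds to a tail $C_T/15\pi\sqrt\omega$ with

$$C_T=\frac{6\pi^2\tanh\pi s_0}{s_0\,\mathcal N}=26.549 .\tag{23}$$

The value agrees with the known trimer contact $C_2=2C_T=53.097$ [9,10], which checks the normalization.

As $\operatorname{Re}\xi\to0$, the contour is pinched at $z=\pm s$. There $\tilde F$ has residues $r_\pm=N_F2^{\pm s-1}\Gamma(\pm s)$, with $r_+r_-=1/2s_0^2$. Moving the contour to $\operatorname{Re}z=-\frac14$ gives

$$Z(\xi)=\frac8{\mathcal N}\,4^{-\xi}\sum_\pm r_\pm\,\tilde F(2\xi\mp s)\,\Xi(\pm s,\xi)+Z_{\rm reg}(\xi).\tag{24}$$

The remaining integral $Z_{\rm reg}$ is analytic near the imaginary axis and vanishes at $\xi=0$.

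Near $\xi=0$ we have $\tilde F(2\xi\mp s)\simeq r_\mp/2\xi$, and this pole is cancelled by the zero of $\Xi$. There is consequently no pure $1/\omega$ tail. The finite value that remains is

$$c_3\equiv Z(0)=-\frac{4}{\mathcal Ns_0^2}\left\{2\int_0^\infty du\Big[\frac15-u\,n(iu)\Big]+\sum_tw_t\Big[\Psi(t)-2\ln\frac t2\Big]\right\}.\tag{25}$$

Here $\Psi(t)=\operatorname{Re}\big[\psi_0\big(\frac{t-2+s}2\big)+\psi_0\big(\frac{t+4+s}2\big)\big]$ and $\psi_0$ is the digamma function. The integral and the series both converge absolutely.

The only other poles on the imaginary axis are at $\xi=\pm s$. They describe a term $-(A/\omega)\cos(s_0\ln\omega+\varphi)$ in $\eta_T$, with

$$Ae^{-i\varphi}=-\frac{2\pi}{\mathcal Ns_0^2}\,\frac{\Gamma(-s)}{\Gamma(s)}\,\Xi(-s,-s).\tag{26}$$

**Numerical values.** Equations (25) and (26) are exact, and elementary quadrature suffices to evaluate them. Equation (17) gives

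| $u$ | 0 | 1/2 | 1 | 2 | 4 | 8 |
|---|---|---|---|---|---|---|
| $n(iu)$ | 0.10553 | 0.10300 | 0.09624 | 0.07744 | 0.04798 | 0.02493 |

The first term in the braces of Eq. (25) is $0.549$. The lowest channel has $w_{t_1}=0.6419$ and contributes $-0.330$ to the series. The other channels have $t>5.5$, where

$$\Psi-2\ln(t/2)\simeq-7.654/t^2-5.92/t^4+149/t^6 .$$

Their moments $\sum w_t/t^{2j}$ are the Taylor coefficients of $n$ with the first pole removed. These are $0.02500$, $3.2\times10^{-4}$ and $7\times10^{-6}$ for $j=1,2,3$, and they contribute $-0.192$. In the same way Eqs. (21) and (22) give $\Xi(-s,-s)\approx0.298-0.524i$. Thus

$$c_3\approx-0.049,\qquad A\approx1.69,\qquad\varphi\approx0.45 .$$

A further check on the weights is the quadrupole $f$-sum rule $\sum_t\mu_t(t^2+s_0^2+4)=\frac23$. By partial fractions its left side reduces to $n(s)=0.09613$ and $n(2\pm s)=0.10383\pm0.06444i$, and it evaluates to $0.6667$.

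## 5 Shear viscosity sum rule

We now return to the many-body system. The shear modulus at imaginary frequency, including the contact term of the Kubo formula [14], is

$$G(i\nu)=\frac2\pi\int_0^\infty d\omega\,\frac{\nu^2}{\omega^2+\nu^2}\,\eta(\omega).\tag{27}$$

Any $\delta(\omega)$ term is counted as part of $\eta$. The modulus has dimension five, so all operators listed in Sect. 2 can contribute as $\nu\to\infty$.

For a free particle the stress is conserved, and $G$ reduces to the contact term. Averaged over directions this is $p^2/3m$. The densities therefore drop out of the OPE, and all kinetic energies have the same coefficient $\frac23$. The energy relation of Ref. [9] and Eq. (4) allow us to replace the total kinetic energy by $P$ and the contacts. Hence

$$G(i\nu)=P+\sum_{\sigma<\sigma'}\mathcal W_2(\nu,a_{\sigma\sigma'})\,C_{\sigma\sigma'}+\mathcal W_3(\nu)\,\frac{C_3}m+\dots\tag{28}$$

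The omitted terms are of order $\nu^{-1/2}$, up to logarithms. To this accuracy, $\mathcal W_2$ consists of a term proportional to $\sqrt\nu$ and a constant proportional to $1/a_{\sigma\sigma'}$. The coefficient $\mathcal W_3$ depends only on $m\nu/\kappa_*^2$, and discrete scale invariance makes it periodic in $\ln\nu$.

The coefficients are independent of the state, so we can fix them with bound states at rest, for which $P=0$. Equation (27) implies

$$\int_0^\infty d\nu\,\nu^{-\xi-1}G(i\nu)=\frac{1}{\sin(\pi\xi/2)}\int_0^\infty d\omega\,\omega^{-\xi}\eta(\omega).$$

The constant term of $G$ is therefore the continuation of $\frac2\pi\int d\omega\,\omega^{-\xi}\eta$ to $\xi=0$. Measuring $\omega$ from the breakup threshold, as in $Z(\xi)$, changes neither this value nor the poles with $\operatorname{Re}\xi>-\frac12$.

A dimer has $\eta=C(m\omega-a^{-2})^{5/2}/15\pi(m\omega)^3$ above threshold. Its transform, with $k^2=m\omega-a^{-2}$, is

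$$\frac2\pi\int d\omega\,k^{-2\xi}\eta=\frac{C\,a^{2\xi-1}}{15\pi^2m}\,\Gamma\Big(\frac72-\xi\Big)\Gamma\Big(\xi-\frac12\Big).$$

This reproduces the known pair tail and the constant $-C/4\pi ma$, which fixes $\mathcal W_2$. The unitary trimer then fixes $\mathcal W_3$. Its mean is $c_3$ from Eq. (25), and by Eq. (24) it has a single harmonic, given by Eq. (26).

The divergent and oscillating terms of Eq. (28) are thus generated by the tail

$$\eta_\infty(\omega)=\frac{C}{15\pi\sqrt{m\omega}}-\frac{A\,C_3}{m\omega}\cos\Big(s_0\ln\frac{m\omega}{\kappa_*^2}+\varphi\Big)\,\Theta(\omega-\omega_0).\tag{29}$$

We choose for $\omega_0$ any frequency at which $\sin[s_0\ln(m\omega_0/\kappa_*^2)+\varphi]=0$. With this choice, $\eta_\infty$ adds no constant when inserted into Eq. (27). Subtracting it and letting $\nu\to\infty$, we obtain the shear viscosity sum rule

$$\boxed{\ \frac2\pi\int_0^\infty d\omega\,\big[\eta(\omega)-\eta_\infty(\omega)\big]=P-\frac{C}{4\pi ma}+c_3\frac{C_3}{m}=\frac23\varepsilon-\frac{C}{6\pi ma}+\Big(\frac23+c_3\Big)\frac{C_3}m\ }\tag{30}$$

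The integral is defined as the limit of its Lorentzian-weighted form. It equals the ordinary integral whenever that converges, as it does when the OPE is continued to real frequencies in the usual way.

For $C_3=0$ we recover Eq. (1). Reference [6] writes that sum rule in two equivalent forms, one with $P$ and one with $\varepsilon$. For $C_3\neq0$ both are modified, by $-0.049\,C_3/m$ and $0.617\,C_3/m$ respectively. The three-body tail has zero logarithmic mean, unlike that of the rf spectrum [9], so no logarithm of a cutoff appears.

Taylor and Randeria removed the short-distance terms from the two-dimensional sum rule by subtracting the dimer response [15]. The same can be done here with a trimer. Choose any unitary Efimov level $\kappa$, restore units in $\eta_T$ and $C_T$, and set $n_T=C_3/\kappa^2$. Subtracting Eq. (30) for this trimer gas gives

$$\frac2\pi\int_0^\infty d\omega\left[\eta(\omega)-n_T\eta_T(\omega)-\frac{C-n_TC_T}{15\pi\sqrt{m\omega}}\right]=P-\frac{C}{4\pi ma},\tag{31}$$

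where $\eta_T$ is known explicitly from Eqs. (7), (17) and (18). At unitarity the right side is just the pressure.

To summarize, Efimov correlations leave the spin $f$-sum rule intact, while they add a log-periodic tail and a universal three-body term to the shear viscosity sum rule. Unequal masses and three-body losses remain to be treated.
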